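\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[centering,text={15.5cm,23.5cm}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}\renewcommand{\AA}{\mathbb A}
\newcommand{\DD}{\mathbb D}\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}\newcommand{\kk}{\Bbbk}
\newcommand{\X}{\mathfrak X}\newcommand{\Z}{\mathfrak Z}
\newcommand{\foM}{\mathfrak M}\newcommand{\fon}{\mathfrak n}
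\newcommand{\shX}{\mathcal X}\newcommand{\shZ}{\mathcal Z}
\newcommand{\shW}{\mathcal W}\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathscr P}\newcommand{\scrS}{\mathscr S}
\newcommand{\ol}{\overline}
\newcommand{\ps}[1]{[\![#1]\!]}\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Spf}{Spf}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dlog}{dlog}\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Algebraic and transcendental LG models]
{Algebraic and transcendental Landau-Ginzburg models from wall structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carl, Pumperla and Siebert construct the superpotential of a non-compact toric
degeneration as a formal function, and ask whether it is algebraic. We prove
that it is, in all dimensions, for every compactifiable wall structure. We also
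extend their properness criterion to the generic fiber of the algebraization.

Without compactifiability a proper superpotential can be transcendental. For
wall structures normalized at infinity we give a necessary and sufficient
numerical condition for algebraicity when the fibers are elliptic curves, K3
surfaces, or Calabi-Yau manifolds with one modulus.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The mirror of a projective variety $\check X$ with an anticanonical divisor
$\check D$ is expected to be a Landau-Ginzburg model, a non-compact space with a
function $W$. In the toric degeneration program of Gross and Siebert
\cite{GS1,GS2} the space is a formal scheme $\X$ over $\kk\ps t$, glued
according to a wall structure on a non-compact tropical manifold $B$. Carl,
Pumperla and Siebert proved that a sum over broken lines defines a formal
function $W$ on $\X$ \cite[Thm.\,4.10]{CPS}, and they characterized its
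properness on the central fiber \cite[Thm.\,2.5]{CPS}. They left open whether
$W$ is algebraic, even when $\X$ is algebraizable and $W$ is a Laurent
polynomial in some formal chart \cite[Rem.\,4.11]{CPS}. Their description of the
fiber over $\infty$ assumes a positive answer.

The expansion of the proper superpotential has been studied in \cite{GRZ,You},
and the mirror of $\PP^2$ with a smooth cubic is analyzed in detail in
\cite{GRS}. Barrott and Doran discuss compactified Landau-Ginzburg models for nef
anticanonical class in connection with Tyurin degenerations \cite{BD}. We know
of no general algebraization theorem for the superpotential of \cite{CPS}, nor
of an earlier proof that algebraization can fail.

The purpose of this paper is to treat both directions. The results are these.
\begin{enumerate}
\item
If the wall structure is compactifiable, then $W$ is the completion of a regular
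function on a quasi-projective scheme over $\kk\ps t$
(Theorem~\ref{Thm: algebraic}). This covers the wall structures constructed in
\cite[Prop.\,1.5]{CPS}, in all dimensions, whether or not $W$ is proper.
\item
This function is proper on the generic fiber if and only if the unbounded edges
of each cell are parallel. It then extends to a projective morphism to $\PP^1$
(Theorem~\ref{Thm: proper}).
\item
Suppose that $W$ is proper, with fibers elliptic curves, K3 surfaces or
Calabi-Yau manifolds with one modulus, and drop compactifiability. Algebraicity
is then equivalent to a numerical condition at infinity
(Theorem~\ref{Thm: criterion}; the hypotheses are made precise in
Definitions~\ref{Def: normalized} and~\ref{Def: admissible}). For connected
$\check D$ and polarization $\check L$, the condition is the tropical form of
\[
K_{\check X}^2\ge0\quad\text{for surfaces},\qquad
(-K_{\check X})^3\ge0,\ \ K_{\check X}^2\cdot\check L\ge0
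\quad\text{for threefolds}.
\]
In the case of one modulus, in any dimension, it says that the normal bundle of
$\check D$ is not negative.
\item
There is an algebraizable $\X$ such that $W$ is not algebraic on any
algebraization of $\X$ (Example~\ref{Expl: ruled}).
\end{enumerate}
Like \cite[Thm.\,4.10]{CPS}, statement (3) takes the wall structure as given.

The proof of (1) bounds poles by convexity along broken lines, an idea familiar
from \cite{GHK}, \cite[\S8]{GHKK} and \cite[Lem.\,7.7]{CPS}. For (3) we adapt the
period formula of Ruddat and Siebert \cite{RS}. It shows that the canonical
coordinates of the fibers continue to $W=\infty$. If they stay in the period
domain, we patch in a family near $\infty$ in the manner of \cite{HH}. If they
leave it, Hodge theory excludes any algebraic model.

Throughout, $\kk$ is algebraically closed of characteristic zero, $R=\kk\ps t$,
$K=\kk\ls t$ and $R_k=R/(t^{k+1})$. From \S\ref{Sect: periods} on, $\kk=\CC$.
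Completions are $t$-adic, and gluing data are trivial unless stated otherwise.


\section{Broken lines near infinity}

We use the language of \cite[\S\S1--2]{GS2} and work in the setting of
\cite[Ass.\,1.1]{CPS}.

\begin{assumption}\label{Ass}
$(B,\P,\varphi)$ is a connected, non-compact, polarized tropical manifold of
dimension $n\ge2$, without boundary, with finitely many cells and with
discriminant locus $\Delta$. It carries a compatible sequence of consistent wall
structures $\scrS_k$.
\end{assumption}

These data define a formal toric degeneration $\X\to\Spf R$
\cite[Prop.\,2.42]{GS2}. Its reduction $X_k$ modulo $t^{k+1}$ is flat over $R_k$.
The central fiber $X_0$ is a Cohen-Macaulay union of toric varieties $X_\sigma$,
one for each maximal cell. Away from the strata of codimension two, $X_k$ is
covered by the spectra of rings
\begin{equation}\label{Eqn: charts}
R_k[\Lambda_\sigma],\qquad
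R_k[\Lambda_\rho][Z_+,Z_-]/(Z_+Z_--t^{\kappa_\rho}f),
\end{equation}
attached to the chambers in $\sigma$ and the slabs in a codimension one cell
$\rho$. Here $\Lambda$ denotes integral tangent vectors, $\kappa_\rho$ is the
kink of $\varphi$, and $f$ is the slab function. Passing to an adjacent chamber
is given by
\begin{equation}\label{Eqn: crossing}
z^m\longmapsto z^m g^{\langle\fon,m\rangle},
\end{equation}
where $\fon$ is the primitive normal that is positive on the first chamber, and
$g$ is the wall function or $t^{\kappa_\rho}f$. The cells define an ample line
bundle on $X_0$. It extends canonically to each $X_k$, and the same holds for
tropical manifolds with boundary \cite[Thm.\,0.1, \S4, App.\,A]{GHS}. We write $L$
for the resulting bundle on $\X$.

A broken line is a proper, piecewise affine path $\beta:(-\infty,0]\to B$ whose
segments carry monomials $at^lz^m$ with $\beta'=-m$. At a wall or slab the
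monomial is replaced by one summand of its image under \eqref{Eqn: crossing};
the exponent $\langle\fon,m\rangle$ is then positive. For $j\ge1$ consider the
broken lines with first monomial $z^{jm_1}$, where $m_1$ is the primitive outward
direction of an unbounded edge of the cell containing the first segment. Let
$W_j$ be the sum of the last monomials of those ending at a general point $p$,
viewed in the chart of the chamber containing $p$. Then $W=W_1$ is a regular
function on $\X$ by \cite[Thm.\,4.10]{CPS}. So is each $W_j$, being a sum of theta
functions \cite[\S3]{GHS}. On the central fiber,
\begin{equation}\label{Eqn: order zero}
W_j|_{X_\sigma}=\sum_m z^{jm},
\end{equation}
summed over the distinct primitive directions of the unbounded edges of $\sigma$.

\begin{definition}\label{Def: compactifiable}
The data of Assumption~\ref{Ass} are \emph{compactifiable} if there is a
continuous function $\psi$, defined outside a compact subset of $B$ and tending
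to $+\infty$ at infinity, with the following properties.
\begin{enumerate}
\item
$\psi$ is locally convex away from $\Delta$. On each cell it is convex and
integral piecewise affine, with finitely many pieces.
\item
For all large multiples $\nu$ of a fixed integer,
$B_\nu=B\setminus\{\psi>\nu\}$ is a tropical manifold. For each $k$ and all
large such $\nu$, $\scrS_k$ restricts to a wall structure on $B_\nu$.
\end{enumerate}
\end{definition}

This is the situation of \cite[Def.\,1.2, Prop.\,1.5]{CPS}, where $\scrS_k$ is
assembled from the structures that \cite{GS2} produces on the $B_\nu$.

\begin{lemma}\label{Lem: slope}
For compactifiable data there is an integer $\mu\ge0$ with the following
property. For each $k$ there is $\nu_k$ such that the last exponent $m$ of any
broken line for $W_j$ and $\scrS_k$, with general endpoint $p\notin B_{\nu_k}$,
satisfies $d\psi_p(m)\le j\mu$.
\end{lemma}

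The point is that $\mu$ does not depend on $k$.

\begin{proof}
Choose $\mu\ge0$ with $\mu\ge d\psi(m_1)$ for the finitely many affine pieces of
$\psi$ and edge directions $m_1$. Write $\psi'(y;m)$ for the one-sided
directional derivative at $y\notin\Delta$. By convexity it is subadditive
in~$m$.

The exponents of a wall structure on $B_\nu$ lie, at boundary points, in the
tangent wedge of $B_\nu$; this is part of the definition
\cite[Constr.\,2.7, \S2]{GS2}. Thus
\begin{equation}\label{Eqn: outgoing}
\psi'(y;m)\le0
\end{equation}
for every exponent $m$ of a wall or slab of $\scrS_k$ at a point
$y\in\partial B_\nu\setminus\Delta$, $\nu\gg0$. The set of points of walls and
slabs where \eqref{Eqn: outgoing} fails is a finite union of relatively open
convex polyhedra. An unbounded one would meet $\partial B_\nu$ for all large
$\nu$. Hence \eqref{Eqn: outgoing} holds outside some $B_{\nu_k}$.

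As $p$ is general, a broken line $\beta$ ending at $p$ avoids $\Delta$. Let
$(s_0,0]$ be the largest interval on which $\beta$ stays outside $B_{\nu_k}$. We
claim that $\psi\circ\beta$ is convex there. This is clear along segments. At a
break point $y$ with exponents $m$ before and $m'$ after, $m'-m$ is a sum of
exponents satisfying \eqref{Eqn: outgoing}. Therefore
\[
0\le\psi'(y;-m')+\psi'(y;m)+\psi'(y;m'-m)\le\psi'(y;-m')+\psi'(y;m).
\]
So the right derivative $\psi'(y;-m')$ is at least the left derivative
$-\psi'(y;m)$, proving the claim. The first slope of $\psi\circ\beta$ on
$(s_0,0]$ is at least $-j\mu$ if $s_0=-\infty$, and non-negative otherwise. The
last slope is $-d\psi_p(m)$.
\end{proof}


\section{Algebraization of the superpotential}

For compactifiable data and fixed $k$, the scheme $\ol X_k$ defined by $\scrS_k$
on $B_\nu$ is independent of $\nu\gg0$. These schemes form a proper formal toric
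degeneration $\ol\X$. The boundary of $B_\nu$ defines a divisor
$\Z\subset\ol\X$, flat over $R$, with $\X=\ol\X\setminus\Z$
\cite[Prop.\,1.5, Rem.\,1.6]{CPS}.

\begin{theorem}\label{Thm: algebraic}
For compactifiable data, $(\ol\X,\Z)$ is the completion of a flat projective
$R$-scheme $\ol\shX$ with a divisor $\shZ$. The superpotential $W$ is the
completion of a regular function $\shW$ on $\shX=\ol\shX\setminus\shZ$. The same
holds for every $W_j$.
\end{theorem}

\begin{proof}
Let $L_\nu$ be the ample bundle on $\ol X_0$ defined by the cells of $B_\nu$. For
large $\nu$ the vertices of these cells depend affinely on $\nu$, and hence so
does the class of $L_\nu$. Fix one such $\nu_0$. For each $k$ all $L_\nu$ with
$\nu\gg0$ extend to $\ol X_k$, so $L_{\nu_0}$ does too. Via the exponential, its
extensions form an affine space under the finite-dimensional space
$H^1(\ol X_k,t\O)$, and the restriction maps are affine. The inverse limit is
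therefore non-empty, and $L_{\nu_0}$ extends to $\ol\X$. Now
\cite[5.4.5, 5.1.8]{EGA} gives $\ol\shX$ and $\shZ$.

Let $\mathcal I$ be the ideal of $\Z$. Fix $k$ and take $\nu>\nu_k$ large. A
generic point of $\Z\cap\ol X_0$ corresponds to an $(n-1)$-cell of
$\partial B_\nu$ inside a maximal cell $\sigma$. Near a general point of this
cell $\psi$ is affine, and an adjacent chamber provides the chart
\begin{equation}\label{Eqn: boundary chart}
R_k\big[\{m\in\Lambda_\sigma\mid d\psi(m)\le0\}\big]
\end{equation}
of $\ol X_k$. In this chart $\mathcal I$ is generated by a monomial $z^m$ with
$d\psi(m)\le-1$. By Lemma~\ref{Lem: slope}, for any local section $h$ of
$\mathcal I^{j\mu}$ the function $hW_j$ is regular on $\ol X_k$ outside a subset
of codimension two. Since $\ol X_k$ is Cohen-Macaulay, it extends uniquely over
this subset.

Multiplication by $W_j$ is thus a homomorphism
$\mathcal I^{j\mu}\to\O_{\ol\X}$ of coherent sheaves. By Grothendieck's existence
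theorem \cite[5.1.4]{EGA} it is the completion of a homomorphism on $\ol\shX$.
Over $\shX$ the ideal is trivial, and the image of $1$ is the required function.
\end{proof}

\begin{remark}
Gluing data only change the coefficients of broken lines. So for non-trivial
gluing data as in \cite[Ass.\,2.2]{CPS}, the last two paragraphs still show that
$W$ is algebraic whenever $\ol\X$ is.
\end{remark}

Call $(B,\P)$ \emph{cylindrical} if the unbounded edges of each cell are
parallel. This is the condition of \cite[Def.\,2.1]{CPS}, imposed on each end of
$B$. It is equivalent to properness of $W|_{X_0}$, and it corresponds to a flat
boundary on the mirror side \cite[Prop.\,2.3, Thm.\,2.5]{CPS}. On each end the
unbounded edges then define a primitive outward vector field $\xi$. Vectors
proportional to $\xi$ are called \emph{vertical}. The open subset of $\X$ where
$W$ is invertible has one component for each end. On it $w=z^\xi$ is a regular
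function, and by \cite[Thm.\,5.12]{CPS}
\begin{equation}\label{Eqn: W and w}
W\in w+t\,\kk[w^{-1}]\ps t.
\end{equation}
None of this requires compactifiability.

\begin{theorem}\label{Thm: proper}
For compactifiable data the following are equivalent.
\begin{enumerate}
\item
$\shW$ extends to a morphism $\ol\shX\to\PP^1_R$ whose fiber over $\infty$ has
support $\shZ$.
\item
The map $\shW:\shX_K\to\AA^1_K$ on the generic fiber is proper.
\item
$(B,\P)$ is cylindrical.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2). Then $\Gamma(\shX_K,\O)$ is finite over
$K[\shW]$. By Theorem~\ref{Thm: algebraic} and flatness, $W$ and $W_j$ satisfy a
polynomial relation over $R$ that is not divisible by $t$. Restrict it to
$X_\sigma$, with $\sigma$ unbounded. All the power sums \eqref{Eqn: order zero},
and hence all the $z^m$ occurring in them, are algebraic over
$\kk(W|_{X_\sigma})$. Two non-parallel edges would give algebraically
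independent monomials. This proves (3).

Assume (3). The zero set of $W|_{X_0}$ is complete, so its complement is an open
neighborhood of $\Z$ in $\ol\X$. In a chart \eqref{Eqn: boundary chart} we have
$d\psi(\xi)>0$, and by \eqref{Eqn: W and w} the function $1/W$ is $z^{-\xi}$ times
a unit. Extending over codimension two as before, $1/W$ is regular on this
neighborhood. We obtain a morphism from $\ol\X$ to the completion of $\PP^1_R$,
which algebraizes \cite[5.4.1]{EGA}. Its fiber over $\infty$ and $\shZ$ have the
same support in $\ol X_0$. They also have the same support in $\ol\shX$ near the
generic points of $\shZ\cap\ol X_0$. Every component of either divisor contains
such a point, so (1) follows.
\end{proof}

In particular, the formula for the fiber over $\infty$ in \cite[Prop.\,5.4]{CPS}
holds without assuming the existence of a meromorphic lift.


\section{Periods of the fibers}\label{Sect: periods}

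From now on $\kk=\CC$, and $(B,\P)$ is cylindrical but need not be
compactifiable. Fix an end. Its quotient by the flow of $\xi$ is a closed
polarized tropical manifold $(B_\infty,\varphi_\infty)$ of dimension $d=n-1$. The
unbounded walls and slabs project to $B_\infty$, with functions depending on
$w$ \cite[Constr.\,5.5]{CPS}. Put $x=1/W$. By \eqref{Eqn: W and w},
\begin{equation}\label{Eqn: x and w}
\CC[w^{-1}]\ps t=\CC[x]\ps t,\qquad \log(xw)\in t\,\CC[x]\ps t.
\end{equation}
The part of $\X$ belonging to the end is the completion of a flat projective
scheme $Y$ over $\CC[w^{\pm1}]\ps t$. For $c\in\CC^\times$ let $Y_c$ be its fiber
over $w=c$, a degeneration over $R$ with intersection complex $B_\infty$. If
$B_\infty$ is oriented, the forms
$\dlog z=\dlog z_1\wedge\dots\wedge\dlog z_d$ in the charts define a generator
$\Omega$ of the relative dualizing sheaf of $Y_c$.

Assumption~\ref{Ass} allows slab functions with arbitrary power series in $w$ as
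coefficients. Some normalization is therefore needed before a numerical
criterion can hold. Consider an unbounded slab over a cell $\rho$ of $B_\infty$,
at a point in the component of $\rho\setminus\Delta$ containing a vertex $v$.
The exponents of its function $f$ modulo $t$ project into the tangent cone of
$\rho$ at $v$. If the part of $f$ modulo $t$ with vertical exponents is a non-zero
constant, then $\log f$ has an expansion at $v$. Denote by
$\langle\log f\rangle$ the sum of its terms with vertical exponent. We use the
same notation for wall functions.

\begin{definition}\label{Def: normalized}
The structures $\scrS_k$ are \emph{normalized} if, for all unbounded walls and
slabs, $\langle\log f\rangle$ is defined and involves no positive power of $w$.
\end{definition}

For walls this is automatic, since a wall with exponent $m$ extends from its base
in the direction $-m$. Compactifiable structures are normalized. Indeed, by
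\eqref{Eqn: outgoing} all exponents lie in a convex cone not containing $\xi$,
while those of order zero lie in a tangent cone of a cell at a vertex of an
unbounded edge, which does not contain $-\xi$. \emph{We assume from now on that
the $\scrS_k$ are normalized.}

\begin{construction}\label{Constr: classes}
Let $G\subset B_\infty\setminus\Delta$ be a graph with one vertex in each maximal
cell and one edge crossing each component of each $\rho\setminus\Delta$. Let
$\Lambda,\check\Lambda$ be the integral tangent and cotangent local systems of
$B_\infty$ on $G$. For each maximal cell $\sigma$ of $B_\infty$ choose a linear
lift $s_\sigma$ of its tangent vectors to the cell of $B$ above it. For an edge
$e$ from $\sigma$ to $\sigma'$, let $\fon$ be as in \eqref{Eqn: crossing} and
define $A_e,N_e\in\check\Lambda$ by
\[
A_e=\kappa_\rho\fon,\qquad s_\sigma(m)=s_{\sigma'}(m)-\langle N_e,m\rangle\xi.
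\]
These cochains define classes $A,N\in H^1(G,\check\Lambda_\QQ)$, independent of
the lifts.
\end{construction}

Thus $A=c_1(\varphi_\infty)$. If $\psi$ is affine on each unbounded cell and
$d\psi(\xi)=1$, then lifting to $\ker d\psi$ shows that $N$ is represented by the
kinks of $\psi$. On the mirror side $A$ and $N$ are the polarization and the
normal bundle of $\check D$.

Suppose that $B_\infty$ is a $2$-sphere with focus-focus singularities, and let
$i$ be the inclusion of the regular locus. Near a singular point
$\varphi_\infty$ is single-valued and there is a monodromy invariant rational
lift of tangent vectors. So $A$ and $N$ lie in the subspace
$H^1(B_\infty,i_*\check\Lambda_\QQ)$, which carries a cup product. The class $A$
is the radiance obstruction of the discrete Legendre dual \cite[\S1]{GS1}. It is
represented there by the tautological vector valued $1$-form, so $A^2$ is, up to
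sign, twice the area of the dual. We fix the sign of the product by $A^2>0$.

\begin{definition}\label{Def: admissible}
An end is \emph{admissible} if the generic fiber of $Y$ is smooth and one of the
following holds.
\begin{enumerate}
\item[(I)]
$B_\infty$ is a rational homology sphere, and the tangent sheaf of the generic
fiber has $h^1=1$.
\item[(II)]
$B_\infty$ is a $2$-sphere with $24$ focus-focus singularities.
\end{enumerate}
It is \emph{non-negative} if $N\in\QQ_{\ge0}A$ in case (I), and if $N^2\ge0$ and
$A\cdot N\ge0$ in case (II).
\end{definition}

For $n=2$ every end is admissible of type (I), by \eqref{Eqn: charts}. In
general the structure sheaf of the central fiber of $Y_c$ has cohomology
$H^*(B_\infty,\CC)$ \cite[Prop.\,2.37]{GS1}. Hence the generic fiber of an
admissible end has $h^1(\O)=0$ if $d\ge2$, and is a K3 surface in case (II).

To compute periods we approximate. Fix an admissible end and any $c$ for which
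$Y_c$ has smooth generic fiber; this excludes finitely many values. The triple
$(Y_c,L,\Omega)$ is defined over a finitely generated subalgebra of $R$. After
resolving singularities, it is thus pulled back from a smooth variety along a
formal arc with Zariski dense image. Truncating the arc in local coordinates
gives an analytic family $Y^{(k)}$ over a disk, congruent to $Y_c$ modulo
$t^{k+1}$. For large $k$ and small $t\ne0$ its fibers are smooth. The same holds
along the linear interpolation between two truncations.

Let $E\to G$ be the torus bundle with fiber $\Hom(\Lambda,S^1)$, and
$\alpha\in H_d(E)$ the class of a fiber. Then
$H_d(E)/\ZZ\alpha=H_1(G,\Lambda)$. Put $\kappa=\max\kappa_\rho$. The next lemma
is the period formula of \cite{RS}, except that walls with vertical exponent now
contribute; compare \cite{GRS} for $\PP^2$. Such walls are excluded in \cite{RS},
so we include a proof.

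\begin{lemma}\label{Lem: periods}
There are $b\in\Hom(H_d(E),\CC)$ and
$r\in H^1(G,\check\Lambda_\CC)\otimes t\,\CC[w^{-1}]\ps t$ with the following
property. For $c$ as above, a choice of $\log c$, large $k$ and small $t>0$,
there is a map $\iota:E\to Y^{(k)}_t$ such that for all $\beta\in H_d(E)$
\begin{equation}\label{Eqn: periods}
2\pi i\,\frac{\int_{\iota\beta}\Omega}{\int_{\iota\alpha}\Omega}
=b(\beta)+\big\langle A\log t-N\log c+r(c,t),\beta\big\rangle+O(t^{k-\kappa}),
\end{equation}
with $r$ truncated at order $k$. The maps for different $k$ are homotopic along
the interpolation. Monodromy about $t=0$ fixes $\iota\alpha$ and changes
$\iota\beta$ by a multiple of $\iota\alpha$, and \eqref{Eqn: periods} persists
for bounded $\arg t$.
\end{lemma}

\begin{proof}
Put $G$ in general position with respect to all the $\scrS_k$. Fix $k$ and
subdivide $G$ so that each edge makes one crossing. Attach a copy of
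$\Hom(\Lambda,\CC^\times)$ to each vertex. By \eqref{Eqn: crossing} and the
definition of $N_e$, an edge carries the transformation $\theta^1$, where
\[
\theta^s:z^m\longmapsto z^m\,c^{-s\langle N_e,m\rangle}
g^{s\langle\fon,m\rangle},\qquad 0\le s\le1.
\]
Here $N_e$ is replaced by $0$ for edges inside a maximal cell. We consider
$\theta^s$ near an orbit $T$ of the compact torus on which the expansion of
$\log g$ converges. For a wall take the unit torus. For a slab take an orbit with
$|Z_+|=|t|^{\kappa_\rho/2}$ lying over a small neighborhood of the
zero-dimensional stratum given by $v$.

Let $M_s$ be the union of the complex tori and the mapping cylinders of the
$\theta^s|_T$. Write $\partial_\fon$ for the invariant vector field given by
$\fon$. Since $\partial_\fon g=0$, each $\theta^s$ preserves $\dlog z$. This form
therefore defines a cohomology class on $M_s$. All $M_s$ are homotopy equivalent
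to $E$, and on $M_0$ the period over $\beta$ depends only on $\beta$.

In passing from $M_0$ to $M_1$, each edge adds to this period the integral of
$\dlog z$ over the trace under $\theta^s$ of a $(d-1)$-cycle in $T$. The class
$m\in\Lambda=H_{d-1}(T)$ of this cycle is the coefficient of the edge in $\beta$.
The derivative of the integral in $s$ is the integral over the cycle of
\[
\log g\cdot(\partial_\fon\lrcorner\dlog z)
-\log c\cdot(\partial_{N_e}\lrcorner\dlog z).
\]
This form is closed, so it can be replaced by its average over the compact
torus. The average of $\log f$ is $\langle\log f\rangle|_{w=c}$. Up to a global
sign, absorbed in the identification $\Lambda=H_{d-1}(T)$, the edge contributes
\[
(2\pi i)^{d-1}\big\langle A_e\log t-N_e\log c
+\langle\log f\rangle|_{w=c}\,\fon,\ m\big\rangle,
\]
with $A_e=0$ for a wall. Sum over the edges and move the constant terms of the
$\langle\log f\rangle$ into $b$. This gives \eqref{Eqn: periods} for $M_1$. The
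remaining terms converge to a series $r$ as $k\to\infty$ because the $\scrS_k$
are compatible. By normalization, $r$ involves no positive power of $w$.

Now lift the coordinates of the charts \eqref{Eqn: charts} of $Y_c$ to
holomorphic functions on $Y^{(k)}$, near large compact subsets of these charts.
For small $t$ the lifts identify parts of $Y^{(k)}_t$ with Reinhardt domains. For
a slab the domain includes the neck between the two components. The transition
maps agree with $\theta^1$, and $\Omega$ agrees with $\dlog z$, up to factors
$1+O(t^{k+1-\kappa})$. The space $M_1$ retracts onto a subspace lying over these
domains, and this defines $\iota$. The chains representing $\beta$ have volume
$O(|\log t|)$ in logarithmic coordinates, which gives the error term.

The construction is continuous along the interpolation and in $\arg t$.
Transformations of order greater than $k$ are close to the identity and do not
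change the homotopy class. Finally, $M_1$ and its map to $Y^{(k)}_t$ do not
depend on the branch of $\log t$. This gives the statement on monodromy.
\end{proof}

Let $\foM$ be the Deligne-Mumford stack of smooth projective varieties with
trivial canonical bundle, polarized by a point of the Picard scheme. The generic
fiber of $(Y,L)$ defines the \emph{moduli point} of the end.

\begin{proposition}\label{Prop: moduli}
For an admissible end there are a subspace $V\subset H^1(G,\check\Lambda_\QQ)$
containing $A$ and $N$, an open convex cone $C\subset V_\RR$ containing $A$, and
a locally closed substack $[S/H]\subset\foM$, with $S$ quasi-projective and $H$
finite, such that the following hold.
\begin{enumerate}
\item
The end is non-negative if and only if $N\in\ol C$.
\item
The moduli point lifts to a point $P$ of $S$ with projective coordinates
\begin{equation}\label{Eqn: expansion}
F_j=\sum_\chi a_j(\chi)q^\chi,\qquad
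q^\chi=t^{\chi(A)}x^{\chi(N)}\exp\chi(b+r).
\end{equation}
Here $a_j(\chi)\in\CC$, $b\in V_\CC$, $r\in V_\CC\otimes t\,\CC[x]\ps t$, and
$\chi$ runs over the points of a lattice in $V^*$ that are non-negative on $C$.
\item
In case \textup{(I)}, $V=\QQ A$ and $S$ is a smooth curve. The $F_j$ are
convergent series parametrizing $S$ near a puncture, and for some $\chi\ne0$ the
function $q^\chi$ on $S$ is $\exp(2\pi i\int_\beta\Omega/\int_\alpha\Omega)$ for
locally constant homology classes $\alpha,\beta$.

In case \textup{(II)}, $S$ is open in $\DD/\Gamma$, where $\DD=V_\RR+iC$ is the
period domain and $\Gamma$ is a neat arithmetic group. The $F_j$ are Fourier
expansions of modular forms in $q=\exp(2\pi iz)$, $z\in\DD$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{Eqn: x and w} we may work with $w^{-1}$ in place of $x$.

\emph{Case} (I). First, $A\neq0$. For $d=1$ it is the sum of the kinks. For
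$d\ge2$, a primitive of the cochain $A$ would be a closed, cellwise constant
$1$-form. As $H^1(B_\infty,\RR)=0$, this form would be the differential of a
function with the kinks of $\varphi_\infty$. Such a function attains its maximum
at a vertex, contradicting strict convexity there. So we can choose $\beta$ with
$a=\langle A,\beta\rangle>0$.

The closure of the moduli point has a dense open substack $[S/H]$ with $S$ smooth,
affine and irreducible \cite[Cor.\,6.1.1]{LMB}. We have $\dim S\le1$ by the
assumption on the tangent sheaf, and $\dim S\ge1$ by the logarithm in
\eqref{Eqn: periods}. For almost all $c$, the family $Y_c$ gives a formal Puiseux
arc centered at a puncture of $S$. It is the $t$-adic limit of convergent Puiseux
arcs given by the $Y^{(k)}$. Let $\zeta$ be a coordinate at the puncture.

The classes $\iota\alpha,\iota\beta$ define flat classes on the universal cover
of a punctured $\zeta$-disk, independent of $k$. Let $q$ be the exponential of
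the left side of \eqref{Eqn: periods}, viewed as a function there. Along
$Y^{(k)}$ it is holomorphic in $t$ and vanishes to order $a$, by
Lemma~\ref{Lem: periods}. Hence $\zeta=Z(q)$ for a convergent Puiseux series $Z$,
which depends only on the puncture and the two classes. Letting $k\to\infty$, the
arc of $Y_c$ is the specialization at $w=c$ of
\[
\zeta=Z\big(t^aw^{-\langle N,\beta\rangle}
\exp(b(\beta)+\langle r,\beta\rangle)\big).
\]
There are only countably many possibilities for the puncture and for $Z$, so one
choice works for uncountably many $c$. Each coefficient of a power of $t$ is a
Laurent polynomial in a root of $w$. The formula therefore holds identically in
$w$.

In particular, the leading term in $t$ of a coordinate at the puncture of $S/H$,
evaluated at the moduli point, is a constant times a positive power of
$t^aw^{-\langle N,\beta\rangle}$. So $\langle N,\beta\rangle/\langle
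A,\beta\rangle$ does not depend on $\beta$, that is, $N\in\QQ A$. Take
$C=\RR_{>0}A$, and replace $b$ and $r$ by the multiples of $A$ having the same
values on $\beta$.

\emph{Case} (II). Let $B^\circ$ be a ribbon neighborhood of $G$. It is $B_\infty$
with a disk removed at each vertex and on each edge. The domains used to
construct $\iota$ form an embedded torus bundle over $B^\circ$ in $Y^{(k)}_t$:
the projection is the retraction to the central fiber followed by the momentum
map. Hence $\iota\alpha$ is orthogonal to $\iota H_2(E)$, and the induced form on
$H_1(B^\circ,\Lambda)$ is the intersection form with coefficients in $\Lambda$.
By Poincar\'e duality the rank of this form is
$\dim H^1(B_\infty,i_*\Lambda_\QQ)$. This is at least $20$, since
$i_*\Lambda_\QQ$ has Euler characteristic $4-24$. On the other hand,
$\iota\alpha$ is isotropic and has non-zero period, so
$(\iota\alpha)^\perp/\iota\alpha$ has rank $20$. Thus, over $\QQ$, the image of
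$H_2(E)$ is all of $(\iota\alpha)^\perp$. Moreover, the dual of
$(\iota\alpha)^\perp/\iota\alpha$ is $H^1(B_\infty,i_*\check\Lambda_\QQ)$, with the
cup product up to sign.

The class $h$ of $L$ is orthogonal to $\iota\alpha$, since $L$ is trivial on the
big torus of each component. Let $V$ be the space of linear forms on
$(\iota\alpha)^\perp$ vanishing on $\iota\alpha$ and $h$. It has signature
$(1,18)$. The period ratios over $(\iota\alpha)^\perp$, after the choice of a
rational origin, identify the relevant component of the period domain with
$V_\RR+iC$. Here $C$ is a component of the positive cone.

All these lattice data are independent of $k$ and have countably many
isomorphism types. So they agree for uncountably many $c$. If
$\iota\beta\in\QQ\iota\alpha+\QQ h$, the left side of \eqref{Eqn: periods} is the
same constant for all these $c$ and all $t$. It follows that $A$, $N$ and the
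coefficients of $r$ lie in $V_\CC$, and that $b$ differs from $2\pi i$ times the
origin by an element of $V_\CC$. Letting $t\to0$ gives $A\in\ol C$, and then
$A\in C$ as $A^2\ne0$. Assertion (1) follows from the signature.

The moduli stack of K3 surfaces with polarization of type $h$ is $[S/H]$, with
$S$ Zariski open in $\DD/\Gamma$ and $\Gamma$ a neat normal subgroup of finite
index in the monodromy group \cite[Ch.\,5--6]{Hu}. Choose modular forms $F_j$
embedding the Baily-Borel compactification \cite{BB}. Their Fourier expansions
at the cusp $\iota\alpha$ are supported on the dual cone of $C$. Since $A\in C$,
the series \eqref{Eqn: expansion} converge $t$-adically. Now substitute
\eqref{Eqn: periods} into $H$-invariant affine coordinates near the cusp, and let
$k\to\infty$. This proves (2) after specialization at uncountably many $c$, and
hence identically.
\end{proof}


\section{A numerical criterion for algebraicity}

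\begin{theorem}\label{Thm: criterion}
Let $\kk=\CC$. Suppose in Assumption~\ref{Ass} that $(B,\P)$ is cylindrical, the
$\scrS_k$ are normalized, and all ends are admissible. Then the following are
equivalent.
\begin{enumerate}
\item
$(\X,W)$ is the completion of a separated $R$-scheme of finite type with a
regular function.
\item
$W$ is the completion of a projective morphism $\shX\to\AA^1_R$.
\item
Every end is non-negative.
\end{enumerate}
\end{theorem}

We need two lemmas. The first says that a canonical coordinate is never
algebraic.

\begin{lemma}\label{Lem: transcendence}
Consider a smooth projective family with trivial canonical bundle over a smooth
complex curve $S$. Let $\alpha,\beta$ be locally constant homology classes with
$\int_\alpha\Omega\not\equiv0$. If
$q=\exp(2\pi i\int_\beta\Omega/\int_\alpha\Omega)$ is algebraic over $\CC(S)$, it
is constant.
\end{lemma}

\begin{proof}
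After passing to an open subset of a finite cover, $q$ is an invertible regular
function on $S$. Let $\Pi$ be the Zariski closure of the set of lines
$\CC\Omega_s$ in projectivized cohomology, for $s$ in the universal cover. The
ratio $\beta/\alpha$ is a rational function $f$ on the irreducible variety $\Pi$.
For the monodromy $g$ along a loop, $g^*f-f$ is a constant, namely the winding
number of $q$. The condition $d(g^*f-f)=0$ is closed. Hence $g\mapsto g^*f-f$ is an
algebraic homomorphism from the Zariski closure of the monodromy group to the
additive group. This closure is reductive by Deligne's semisimplicity theorem
\cite[Thm.\,4.2.6]{De}, so the homomorphism is trivial. Thus $q$ has no zeros or
poles on the completion of $S$.
\end{proof}

The second is a variant of patching over fields \cite{HH}. Put
\[
R_+=\CC[W]\ps t,\qquad\FF=\Frac\CC\ps{x,t},\qquad\EE=\CC\ls x\ls t.
\]
Both $R_+$ and $\FF$ are subrings of $\EE$, and $R_+$ is flat over $R[W]$.

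\begin{lemma}\label{Lem: patching}
Let $M$ be a finite torsion-free $R_+$-module and $U\subset M\otimes\EE$ an
$\FF$-form of the vector space $M\otimes\EE$. Then $M\cap U$ generates $M$. For
every $R[W]$-submodule $M'\subset M\cap U$ the map $M'\otimes_{R[W]}R_+\to M$ is
injective.
\end{lemma}

\begin{proof}
Since $\FF$ is $t$-adically dense in $\EE$, the lattice $M\otimes\CC\ls x\ps t$
has a basis in $U$. Let $M_-$ be its span over $\CC\ps{x,t}$. Modulo each power of
$t$, the modules $M$ and $M_-$ glue to a coherent sheaf on $\PP^1$, by formal
gluing at $\infty$ \cite[Thm.\,2.6]{Ar}. These sheaves come from a coherent sheaf
$\mathcal F$ on $\PP^1_R$ \cite[5.1.4]{EGA}. The module
\[
M_0=\Gamma(\AA^1_R,\mathcal F)=\varinjlim_j\Gamma(\PP^1_R,\mathcal F(j\infty))
\]
satisfies $M_0\otimes R_+=M$ and maps into $M\cap U$. This proves the first
claim.

If $m\in M\cap U$, then $gm\in M_-$ for some $g\in\CC\ps{x,t}$ not divisible by
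$t$. By Weierstrass preparation we may take $g\in R[x]$, say of degree $j$. Then
$W^jgm$ is a formal section of $\mathcal F(j\infty)$, so it comes from $M_0$.
Hence $M\cap U$ embeds into $M_0\otimes K(W)$. Tensoring with the flat algebra
$R_+$ embeds $M'\otimes R_+$ into $M\otimes_{R[W]}K(W)$, and this embedding factors
through $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: criterion}]
Clearly (2) implies (1). Since $W$ is proper and $L$ is ample, $\X$ is in any
case the completion of a projective $R_+$-scheme $X^+$. Its base change to
$\CC[W^{\pm1}]\ps t$ is the disjoint union of the schemes $Y$ of the ends.

\smallskip
\emph{(1) implies (3).} Let $\shX$ be as in (1), viewed as an $R[W]$-scheme. By
\cite[5.5.1, 5.4.1]{EGA}, $X^+$ is an open and closed subscheme of
$\shX\otimes_{R[W]}R_+$. So the geometric generic fiber of each $Y$ is defined
over the algebraic closure of $K(x)$. So is its polarization, up to translation
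if $d=1$. Thus the point $P$ of Proposition~\ref{Prop: moduli} is algebraic over
$K(x)$.

Consider an end of type (I), and suppose that $N=\lambda A$ with $\lambda<0$. Put
$u=tx^\lambda$. Let $J$ be a non-constant rational function on $S$ that is regular
at the puncture. By \eqref{Eqn: expansion},
\[
J(P)=\Phi(u\exp r),\qquad r\in t\,\CC[x]\ps t,
\]
where $\Phi$ is the Puiseux expansion of $J$ in a constant multiple of a power of
the canonical coordinate. Substituting $t=ux^{-\lambda}$ makes $J(P)$ a power
series in roots of $u$ and $x$. It equals $\Phi(u)$ at $x=0$. Take a non-trivial
relation $\sum p_jJ(P)^j=0$ with $p_j\in R[x]$. After the substitution, the
coefficient of each power of $x$ in $p_j$ is a polynomial in $u$. Divide by the
lowest power of $x$ occurring in the $p_j$, and set $x=0$. We find that $\Phi(u)$
is algebraic over $\CC(u)$. As $\Phi$ is not constant, the canonical coordinate
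is algebraic over $\CC(J)$. This contradicts Lemma~\ref{Lem: transcendence}.

Now consider an end of type (II). We specialize to a complex curve on which the
periods can be continued analytically. Replace $t$ and $x$ by roots, so that all
exponents in \eqref{Eqn: expansion} are integers; this rescales $A$ and $N$ by
positive factors. Let $\ol S$ be a projective toroidal compactification of
$\DD/\Gamma$ \cite{AMRT}. Near the strata over the cusp it receives a local
isomorphism from an open subset of a toric variety with characters $q^\chi$.
Since $A\in C$, the series $q$ in \eqref{Eqn: expansion} define a map to this
toric variety whose reduction modulo $t$ sends $\CC^\times$ into such a stratum.
It lifts $P$.

The coordinates of $P$ generate a finite extension of $K(x)$ inside
$\CC(x)\ls t$. This is the function field of a smooth projective $K$-curve with
a map $(x,P)$ to $\PP^1\times\ol S$. Mark the preimage of the boundary of $\ol S$.
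After taking a further root of $t$, this extends to a stable map over $R$. The
$t$-adic valuation of the function field has residue field $\CC(x)$. Its center
is therefore a component of the special fiber that is mapped birationally to
$\PP^1$ by $x$. Choose a thin annulus $\mathcal A$ about a circle
$|x|=\mathrm{const}$, away from the nodes and marked points of this component.

The stable map is pulled back from a family over a smooth variety $\Sigma$ along
a formal arc $\gamma$ with Zariski dense image. Near $\mathcal A$ the total space
has coordinates $(s,x)$, $s\in\Sigma$. So for a neighborhood $U$ of $\gamma(0)$ we
have a holomorphic map
\[
f:U\times\mathcal A\longrightarrow\ol S,\qquad f(\gamma(t),x)=P.
\]
The map $f(\gamma(0),\cdot)$ lifts to the toric variety by the reduction of $q$.
After shrinking $U$ and $\mathcal A$, $f$ therefore lifts to a map $Q$ with
$Q(\gamma(t),x)=q$. There is a dense Zariski open $\Sigma^\circ\subset\Sigma$ over
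which the curves are smooth and only the marked points map to the boundary. The
divisors of the functions $Q^\chi$ are thus pulled back from $U$, and
$x\partial_x\log Q$ is a holomorphic map $U\times\mathcal A\to V_\CC$.

Its Laurent coefficients in $x$ are holomorphic on $U$. Let $U'\subset U$ be the
analytic set where the negative coefficients vanish and the constant one equals
$N$. These equations hold along $\gamma$, because
$x\partial_x\log q=N+x\partial_xr$. If the germ of $U'$ missed $\Sigma^\circ$, the
analytic Nullstellensatz would give a non-zero algebraic function vanishing along
$\gamma$. This contradicts density. So we can fix $s\in U'\cap\Sigma^\circ$. On
$\mathcal A$, the map $f(s,\cdot)$ has the lift
\[
z(x)=\frac{\log x}{2\pi i}\,N+h(x)\in\DD,
\]
where $h$ is holomorphic on the whole disk bounded by $\mathcal A$.

Now $f(s,\cdot)$ is a branch of an algebraic map to $\DD/\Gamma$. It can be
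continued along a general radius towards $x=0$. So can its lift, since
$\DD\to\DD/\Gamma$ is a covering. By the identity theorem the continued lift is
still $z(x)$. Thus $\Imag z(x)\in C$ along the radius. Dividing by $-\log|x|$
and letting $x\to0$ gives $N\in\ol C$.

\smallskip
\emph{(3) implies (2).} We first show that for each end the polarized variety
$Y\otimes\EE$ is defined over $\FF$. It corresponds to an $H$-torsor over $\EE$
with an equivariant map to $S$. Let $\EE'$ and $\FF'$ be obtained by adjoining
$m$-th roots of $t$ and $x$. Every finite extension of $\EE$ lies in some $\EE'$.
For suitable $m$ the object is thus given by $P\in S(\EE')$ and a cocycle
$\operatorname{Gal}(\EE'/\EE)\to H$ describing the Galois action on $P$. Since
$N\in\ol C$, all exponents of $x$ in \eqref{Eqn: expansion} are non-negative.
Hence $P\in S(\FF')$. As
$\operatorname{Gal}(\FF'/\FF)=\operatorname{Gal}(\EE'/\EE)$, the same cocycle
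defines the required object over $\FF$. After replacing $L$ by a power, its
polarization is represented by a line bundle.

The scheme $X^+$ is connected and Cohen-Macaulay. By \eqref{Eqn: charts} it is
normal at the points of codimension at most one in $X_0$. Every prime divisor of
$X^+$ contains such a point, so $X^+$ is normal, and hence integral. The finite
$R_+$-modules $M_j=H^0(X^+,L^j)$ are therefore torsion-free. By the previous
paragraph, applied to all ends, the spaces $M_j\otimes\EE$ have $\FF$-forms $U_j$
with $U_iU_j\subset U_{i+j}$.

By Lemma~\ref{Lem: patching}, the $R_+$-algebra $R_+\oplus\bigoplus_{j\ge1}M_j$ is
generated by finitely many elements of the $M_j\cap U_j$. Let $\mathcal B$ be the
graded $R[W]$-algebra they generate. Then $\mathcal B_j\subset M_j\cap U_j$, so
the same lemma gives $\mathcal B_j\otimes R_+=M_j$ for all $j\ge1$. Thus
$\shX=\Proj\mathcal B$ satisfies $\shX\otimes_{R[W]}R_+=X^+$, which proves (2).
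\end{proof}


\section{Examples}

\begin{example}
For $n=2$ the class $N$ of an end is a number. It is the sum of the kinks of any
function $\psi$ of slope one, and on the mirror side it is the self-intersection
of the corresponding component of $\check D$. By changing $\psi$ by constants on
the unbounded edges one can make all its kinks equal. Hence a convex $\psi$
exists exactly if $N\ge0$. So for proper superpotentials on surfaces, the
convexity hypothesis of Theorem~\ref{Thm: algebraic} is necessary. For instance,
a normalized mirror of $\PP^2$ blown up in $l$ points of a smooth cubic is
algebraic if and only if $l\le9$.
\end{example}

\begin{example}
Let $n=3$, with one end, of type (II), and assume that the degeneration of
$\check D$ is $\QQ$-Cartier. For small $s$, the number $(A+sN)^2$ is twice the
area of the Legendre dual for the polarization $\check L+s\check D$, that is,
$(\check L+s\check D)^2\cdot\check D$. This gives the inequalities in the
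introduction. They only require $N$ to lie in the closed positive cone, which is
weaker than being nef. Note also that for any admissible end, $N$ and $-N$ both lie
in $\ol C$ only if $N=0$. So if the two halves of a Tyurin degeneration have
mirrors as in Theorem~\ref{Thm: criterion} and $N\ne0$, at least one of these
mirrors is transcendental.
\end{example}

\begin{example}\label{Expl: ruled}
Here are explicit transcendental models. Let $Y(\tau)$ be the toric degeneration
over $\CC\ps\tau$ that \cite{GS2} attaches to a closed, positive, simple
$(B_\infty,\varphi_\infty)$. Assume that $B_\infty$ and the generic fiber are as
in Definition~\ref{Def: admissible}. Let $B\to B_\infty$ be the affine
$\RR$-bundle, with local fiber coordinate $h$, in which $h=\varphi_\infty$ defines
a global section. Each cell of $B_\infty$ gives one cell above and one below this
section. Polarize by $\varphi=\varphi_\infty+\max(\varphi_\infty,h)$. This
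corresponds to a $\PP^1$-bundle $\check X$ with two disjoint sections as $\check D$.

The exponents of monomials on $B_\infty$, including their $\tau$-orders, are the
integral tangent vectors of $B$. So we can pull back all walls and slabs,
subdividing them as needed, and put the function $1$ on the section. The two ends
have vertical monomials $w,w'$ with $ww'=t$, and the pull-back substitutes
$\tau=tw$. It is consistent at vertical joints because the original structure
is. At a joint in the section, the crossings above and below cancel. It is
normalized, since the logarithms of the wall and slab functions of \cite{GS2}
contain no pure powers of $\tau$. Broken lines are vertical and never bend. Hence
\[
\X=Y(tw)\quad\text{over}\quad\Spf\CC[w,w']\ps t/(ww'-t),\qquad W=w+w'.
\]
On the upper end $\psi=h-\varphi_\infty$ has slope one, so $N=-A$. By
Theorem~\ref{Thm: criterion}, the pair $(\X,W)$ has no algebraization.

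Now take for $B_\infty$ a circle with three vertices and kinks one. Then
$Y(\tau)$ is the Tate curve with a triangle as central fiber. It has the Hesse
form
\[
x_0x_1x_2+g(\tau)(x_0^3+x_1^3+x_2^3)=0,
\]
with $g(\tau)/\tau$ a unit. Write $g(tw)=tw\varepsilon$. The substitution
$y=\varepsilon w$, $y'=\varepsilon^{-1}w'$ is an automorphism of the formal base
over $R$. Therefore $\X$ is the completion of the quasi-projective $R$-scheme
\[
\big\{x_0x_1x_2+ty(x_0^3+x_1^3+x_2^3)=0,\ yy'=t\big\}
\subset\PP^2_R\times_R\AA^2_R.
\]
So $\X$ is algebraizable, while $W$ is not algebraic on any algebraization.
\end{example}


\section*{Concluding remarks}

Two questions remain open. First, we have not proved the existence of normalized
wall structures on non-compactifiable $B$ beyond Example~\ref{Expl: ruled}. In
particular, we have not constructed one with all ends non-negative and $N$ not
nef. The canonical wall structures of \cite{GS3} are a natural place to look.
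Second, for $n\ge4$ and fibers with several moduli we only have the sufficient
condition of Theorem~\ref{Thm: algebraic}. The K3 case suggests that the exact
condition involves the images of the nef cone of $\check D$ under flops and
reflections.


\end{document}
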